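\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof that Ollivier curvature recovers Ricci curvature\\
on random geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ollivier curvature is a version of Ricci curvature that makes sense on graphs.
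Van der Hoorn, Lippner, Trugenberger and Krioukov proved that, on a random
geometric graph in a compact Riemannian manifold, it converges in mean after
rescaling to the Ricci curvature. We give a short, self-contained proof of
their theorem, for both of their graph distances and their whole range of
parameters. All the geometry comes from one expansion of the metric in Fermi
coordinates. No matching theorem or theorem on graph distances is quoted, and
Ollivier's expansion on the manifold is proved along the way. The proof also
gives a rate of convergence, and extends the result for the hop count distance
from surfaces to every dimension.
\end{abstract}

\section{Introduction}

Ricci curvature measures whether two small balls are closer to each other, on
average, than their centers are. Ollivier~\cite{Oll} made this precise using
the Wasserstein distance, and obtained a notion of curvature that needs only a
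metric and a probability measure around each point. It therefore applies to
graphs, and one can ask whether a graph sampled from a manifold has the
curvature of that manifold.

Van der Hoorn, Lippner, Trugenberger and Krioukov~\cite{HLTK} showed that it
does. They treat graphs whose edges are weighted by their lengths in any
dimension, and unweighted graphs in dimension two. Their proof extends the
graph distance to a random metric on a region of the manifold, compares graph
balls with geodesic balls by estimating ratios of Poisson variables, and carries
matching theorems such as~\cite{Tal} from the cube to the manifold. It also
quotes Ollivier's expansion of the Wasserstein distance between two geodesic
balls, and the planar hop count estimate of D\'iaz, Mitsche, Perarnau and
P\'erez-Gim\'enez~\cite{DMPP}.

Later work has strengthened the result in several directions. Arnaudon, Li and
Petko~\cite{ALP} allow a non-uniform intensity. They prove Ollivier's expansion
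in detail, using variations of geodesics and the distance to a hypersurface, and
then follow the extension method of~\cite{HLTK}. Garc\'ia Trillos and
Weber~\cite{GW} obtain non-asymptotic bounds for a modified graph metric, from
Ollivier's expansion and an $\infty$-Wasserstein matching estimate. Hickok and
Blumberg~\cite{HB} obtain bounds for all edges of a sufficiently dense graph,
from Ollivier's expansion and the distance estimates of~\cite{BSLT}.

Here we prove the theorems of~\cite{HLTK} from textbook facts alone: the Jacobi
equation, Kantorovich duality and the Mecke formula. We keep the natural plan of
comparing the graph with the manifold, but each imported theorem, together with
the work needed to apply it, is replaced by a short direct argument.
\begin{enumerate}
\item In Fermi coordinates, translation by $\delta$ along the axis is an
isometry up to a factor $1+O(\delta^3)$. So it transports one ball to the other,
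and an explicit cubic polynomial shows that it is optimal to the required order.
\item In the dual formula for the Wasserstein distance we center the test
function on the graph ball. The random size of that ball then drops out, and
what remains is a sum of Poisson standard deviations.
\item A row of thin cylinders along a geodesic, each containing a node, gives
one path that is nearly optimal for both graph distances, in every dimension.
\end{enumerate}

Several of the devices are borrowed. Bounding the distance between balls by a
parallel transport from above and by a Lipschitz function from below is
Ollivier's scheme~\cite{Oll}, and our polynomial stands in for his signed
distance function. The Fermi expansion is classical~\cite{MM}; Braun and
Li~\cite{BL} use Fermi coordinates for a Lorentzian analogue of Ollivier's
expansion. Comparing the two Wasserstein metrics directly on the nodes, with no
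extension, is also done in~\cite{HB}. The multiscale sum in the second step goes
back to Dudley~\cite{Dud} and to Ajtai, Koml\'os and Tusn\'ady~\cite{AKT}; see
also~\cite{WB}. The cylinders are a non-adaptive version of the strip used
in~\cite{DMPP}, where an extension to higher dimensions is anticipated; related
hop count bounds appear in~\cite{DDHM}.

Section~\ref{sec:notation} fixes notation and Section~\ref{sec:results} states
the results. Section~\ref{sec:overview} reduces them to three propositions,
which are proved in Section~\ref{sec:proofs}. Numbered statements
of~\cite{HLTK} refer to its arXiv version of September 2020.

\section{Notations and definitions}\label{sec:notation}

\subsection{Random geometric graphs}

Throughout, $\M$ is a smooth, compact, connected Riemannian manifold without
boundary, of dimension $N\ge2$. It has distance $d$ and closed balls $B(z,r)$.
We fix $x\in\M$ and a unit vector $v\in T_x\M$. The \emph{connection radius}
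$\eps=\eps_n$ and the \emph{measure radius} $\delta=\delta_n$ are positive, and
we always assume that $\delta\to0$. Put $y=\exp_x(\delta v)$. All statements are
for large $n$, so that $d(x,y)=\delta$. The constants $c,C>0$ and those in
$O(\cdot)$ estimates depend only on $\M$.

Let $\Pc$ be a Poisson process on $\M$ with intensity measure
$\nu=n\,\vol/\vol(\M)$. We also write $\Pc$ for its counting measure. The graph
$G$ has node set $\Pc\cup\{x,y\}$, and two nodes $p\ne p'$ are adjacent when
$d(p,p')\le\eps$. We use the Mecke formula~\cite[Theorem~4.4]{LP}: for
measurable $h\ge0$ and $j\in\{1,2\}$,
\begin{equation}\label{eq:mecke}
\E\sum_{\substack{p_1,\dots,p_j\in\Pc\\ \text{distinct}}}h(p_1,\dots,p_j,\Pc)
=\int\E\,h\bigl(p_1,\dots,p_j,\Pc\cup\{p_1,\dots,p_j\}\bigr)\,\dd\nu^{\otimes j}.
\end{equation}

\subsection{Ollivier curvature on graphs}

The Wasserstein distance between two probability measures on $\M$ is
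\begin{equation}\label{eq:duality}
W(\mu,\mu')=\inf_\pi\int d(p,p')\,\dd\pi(p,p')=\sup_\phi\int\phi\,\dd(\mu-\mu'),
\end{equation}
where $\pi$ runs over the couplings of $\mu$ and $\mu'$, and $\phi$ over the
$1$-Lipschitz functions. The second equality is Kantorovich
duality~\cite[Theorem~1.14]{Vil}.

A \emph{graph distance} is a metric $d_G$ on the nodes, possibly taking the
value $\infty$, that depends measurably on $\Pc$ and satisfies $d_G\ge d$. The
two main examples are shortest path distances. For the \emph{manifold weighted
distance} $d_G^w$ an edge $pp'$ has length $d(p,p')$, and for the \emph{rescaled
hop count distance} $d_G^*$ every edge has length $\eps$.

For $z\in\{x,y\}$, let $m_z$ be the uniform probability measure on the graph
ball
\[
S_z=\{p\in G\setminus\{z\}:\ d_G(z,p)\le\delta\}\subseteq B(z,\delta).
\]
If $S_z$ is empty, let $m_z$ be the unit mass at $z$. With $W^G$ the Wasserstein
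distance for the cost $d_G$, the Ollivier curvature between $x$ and $y$ is
\[
\kappa=1-\frac{W^G(m_x,m_y)}{d_G(x,y)},
\]
and $\kappa=0$ if $d_G(x,y)=\infty$.

\subsection{Curvature in Riemannian manifolds}

We choose the sign of the curvature tensor so that Jacobi fields along a
geodesic $\sigma$ satisfy $J''+R(J,\sigma')\sigma'=0$. For an orthonormal basis
$v,e_2,\dots,e_N$ of $T_x\M$ we then have
$\Ric(v,v)=\sum_{i\ge2}\langle R(v,e_i)e_i,v\rangle$.

We write $\mu_z$ for normalized volume on $B(z,\delta)$. Geodesic polar
coordinates show that, for small $r$ and all $s\ge0$,
\begin{equation}\label{eq:shell}
c\,r^N\le\vol\,B(z,r)\le C r^N,\qquad
\vol\bigl(B(z,r)\setminus B(z,r-s)\bigr)\le C s\,r^{N-1}.
\end{equation}

\section{Main results}\label{sec:results}

The quantity to be estimated is
\[
\Delta_n(d_G)=\E\left|\frac{2(N+2)\,\kappa}{\delta^2}-\Ric(v,v)\right|.
\]
Our bounds involve a sampling scale $\lambda$ and a stretch parameter $\theta$:
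\[
\lambda=\left(\frac{(\log n)^2}{n}\right)^{1/N},\qquad
\theta=\left(\frac{\log n}{n\eps^N}\right)^{2/(N+1)}.
\]
For comparison with~\cite{HLTK} we also consider radii of the form
\begin{equation}\label{eq:radii}
\eps=\Theta\bigl((\log n)^a n^{-\alpha}\bigr),\qquad
\delta=\Theta\bigl((\log n)^b n^{-\beta}\bigr).
\end{equation}

\subsection{Graphs with manifold weighted distance}

\begin{theorem}\label{thm:weighted}
If $\lambda=o(\delta^3)$ and $\theta=o(\delta^2)$, then
\[
\Delta_n(d_G^w)=O\left(\delta+\frac{\lambda}{\delta^3}+\frac{\theta}{\delta^2}\right)\to0.
\]
In particular, $\Delta_n(d_G^w)\to0$ for radii~\eqref{eq:radii} with
\[
0<\beta\le\alpha,\qquad \alpha+2\beta\le 1/N,
\]
provided that $a\le b$ if $\alpha=\beta$, and $a+2b>2/N$ if $\alpha+2\beta=1/N$.
\end{theorem}

This contains Theorem~3.1 of~\cite{HLTK} and, for $\eps=\delta$, its
Corollary~3.3.

\subsection{Graphs with hop count distance}

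\begin{theorem}\label{thm:hop}
If $\lambda+\eps=o(\delta^3)$ and $\theta=o(\delta^2)$, then
\[
\Delta_n(d_G^*)=O\left(\delta+\frac{\lambda+\eps}{\delta^3}+\frac{\theta}{\delta^2}\right)\to0.
\]
In particular, $\Delta_n(d_G^*)\to0$ for radii~\eqref{eq:radii} with
\[
0<3\beta\le\alpha,\qquad N\alpha+(N+1)\beta\le1,
\]
provided that $a<3b$ if $\alpha=3\beta$, and $Na+(N+1)b>1$ if
$N\alpha+(N+1)\beta=1$.
\end{theorem}

For $N=2$ these are exactly the conditions of Theorem~3.5 of~\cite{HLTK}; the
condition $\beta\le1/9$ stated there follows from the others. The case $N\ge3$
is left open in that paper.

\subsection{Comments and outlook}

The hypothesis $\theta=o(\delta^2)$ says that $n\eps^N$, the order of the
average degree, is much larger than $\delta^{-(N+1)}\log n$. For pure powers of
$n$, Theorem~\ref{thm:weighted} thus applies whenever $0<\beta<1/(3N)$ and
$N\alpha+(N+1)\beta<1$, which is a wider range than in~\cite{HLTK}. We do not
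claim that these conditions are optimal. The argument does not reach bounded
average degree, since it needs every cylinder along a geodesic to be occupied.

\section{Proof overview}\label{sec:overview}

As in~\cite{HLTK}, both theorems come from a statement about an arbitrary graph
distance $d_G$. Given $\eta=\eta_n\ge0$, let $\Omega$ be the event that
\[
d_G(p,p')\le d(p,p')+\eta\qquad\text{for all nodes }p,p'\in B(x,2\delta).
\]

\begin{theorem}\label{thm:general}
If $\lambda\le\delta$, then
\[
\Delta_n(d_G)=O\left(\delta+\frac{\lambda+\eta}{\delta^3}
+\frac{\Pro(\Omega^c)}{\delta^2}\right).
\]
The same bound holds if $\kappa/\delta^2$ is replaced by $\kappa/d_G(x,y)^2$ in
the definition of $\Delta_n$.
\end{theorem}

\begin{remark}
This contains the general Theorem~4.2 of~\cite{HLTK}. There one assumes that
$\lambda=o(\delta^3)$ and that, with probability $1-o(\delta^3)$, the nodes in a
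ball of radius greater than $3\delta$ about $x$ satisfy
$0\le d_G-d\le\xi^2d+\xi^3$, where $\xi=o(\delta)$. So one can take
$\eta=4\delta\xi^2+\xi^3=o(\delta^3)$.
\end{remark}

\subsection{Three estimates}

The first estimate is Ollivier's expansion~\cite[Example~7]{Oll}, in the case we
need. The second compares a graph ball with a geodesic ball. The third shows
that $\Omega$ is likely for our two graph distances.

\begin{proposition}\label{prop:balls}
$\displaystyle W(\mu_x,\mu_y)=\delta-\frac{\delta^3}{2(N+2)}\Ric(v,v)+O(\delta^4)$.
\end{proposition}

\begin{proposition}\label{prop:sampling}
If $\lambda\le\delta$ and $z\in\{x,y\}$, then
$\E\bigl[W(m_z,\mu_z)\mathbf 1_\Omega\bigr]=O(\lambda+\eta)$.
\end{proposition}

\begin{proposition}\label{prop:paths}
If $\theta\to0$, then with probability $1-O(n^{-2})$ all nodes $p,p'$ at
distance $L=d(p,p')\le4\delta$ satisfy
\[
d_G^w(p,p')\le(1+C\theta)L,\qquad d_G^*(p,p')\le(1+C\theta)L+\eps.
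\]
\end{proposition}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The measure $m_z$ is supported within $d_G$-distance $\delta$ of $z$. So, when
$d_G(x,y)$ is finite, $|W^G(m_x,m_y)-d_G(x,y)|\le2\delta\le2d_G(x,y)$. Hence
$|\kappa|\le2$ always, and the event $\Omega^c$ contributes
$O(\Pro(\Omega^c)/\delta^2)$ to $\Delta_n$.

On $\Omega$ we have $0\le d_G(x,y)-\delta\le\eta$, and the cost of any coupling
of $m_x$ and $m_y$ changes by at most $\eta$ when $d_G$ is replaced by $d$.
Therefore
\[
\delta\kappa=\delta-W^G(m_x,m_y)+(d_G(x,y)-\delta)(1-\kappa)
=\delta-W(m_x,m_y)+O(\eta).
\]
By the triangle inequality for $W$ and Proposition~\ref{prop:balls}, on $\Omega$,
\[
\left|\delta\kappa-\frac{\delta^3\,\Ric(v,v)}{2(N+2)}\right|
\le W(m_x,\mu_x)+W(m_y,\mu_y)+C(\eta+\delta^4).
\]
Divide by $\delta^3$, take expectations and apply
Proposition~\ref{prop:sampling}. For the last assertion, note that
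$|\kappa|\,(\delta^{-2}-d_G(x,y)^{-2})$ is at most $4\eta/\delta^3$ on $\Omega$,
and at most $2/\delta^2$ always.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:weighted} and~\ref{thm:hop}]
By Proposition~\ref{prop:paths} we can apply Theorem~\ref{thm:general} with
$\eta=4C\delta\theta$ for $d_G^w$, and with $\eta=4C\delta\theta+\eps$ for
$d_G^*$. In both cases $\Pro(\Omega^c)=O(n^{-2})=O(\lambda)$, which gives the
two bounds. It remains to check the exponents.

The conditions in Theorem~\ref{thm:weighted} give $\eps=O(\delta)$ and
$\lambda=o(\eps\delta^2)$. Hence $\lambda=o(\delta^3)$ and
$\theta\le(\lambda/\eps)^{2N/(N+1)}\le\lambda/\eps=o(\delta^2)$.

The conditions in Theorem~\ref{thm:hop} give $\eps=o(\delta^3)$ and
$n\eps^N\delta^{N+1}/\log n\to\infty$, and the latter is $\theta=o(\delta^2)$.
They also give $3\beta\le\alpha<1/N$, so $\lambda=o(\delta^3)$.
\end{proof}

\section{Proofs}\label{sec:proofs}

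\subsection{Fermi coordinates}

Let $\gamma$ be a unit speed geodesic with a parallel orthonormal frame
$e_1=\gamma',e_2,\dots,e_N$. Identify $u\in\R^{N-1}$ with the normal vector
$\sum_{i\ge2}u_ie_i$, and put $F(t,u)=\exp_{\gamma(t)}u$. The differential of
$F$ at the origin is an isometry, and $F$ depends smoothly on the initial frame,
which ranges over a compact set. So $F$ is a chart on a ball whose radius
depends only on $\M$, and the estimates below are uniform in $\gamma$. Let
$g=(g_{ij})$ be the matrix of the metric in this chart, the index $1$ standing
for $t$. Let $q(u)=\langle R(e_1,u)u,e_1\rangle$, evaluated at $\gamma(0)$. This
quadratic form has trace $\Ric(e_1,e_1)$.

\begin{lemma}\label{lem:fermi}
In Fermi coordinates,
\[
g=I+O(|u|^2),\qquad \partial_t g=O(|u|^2),\qquad
g_{11}=1-q(u)+O\bigl(|u|^3+|t|\,|u|^2\bigr).
\]
\end{lemma}

\begin{proof}
The geodesic $s\mapsto F(t,su)$, $0\le s\le1$, has speed $|u|$. Differentiating
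it with respect to $t$ and to $u_i$ gives Jacobi fields with initial data
$(J,J')=(e_1,0)$ and $(0,e_i)$. Their values at $s=1$ are the coordinate vectors
$\partial_1$ and $\partial_i$. Integrating the Jacobi equation in a parallel
frame gives
\[
\partial_1=e_1-\tfrac12R(e_1,u)u+O(|u|^3),\qquad
\partial_i=e_i+O(|u|^2)\quad(i\ge2),
\]
with $R$ evaluated at $\gamma(t)$. Taking inner products yields the first and
third estimates. By the first, the smooth function $g-I$ and its first
$u$-derivatives vanish on the whole axis $u=0$. The same is then true of
$\partial_tg$, which gives the second.
\end{proof}

In the next two subsections we take $\gamma(t)=\exp_x(tv)$, so that $x=(0,0)$
and $y=(\delta,0)$. Let $V\subset U$ be the coordinate balls about the origin of
radii $3\delta$ and $10\delta$. On $U$, lengths and volumes are Euclidean up to
a factor $1+O(\delta^2)$. Hence $V$ contains $B(x,2\delta)$, minimizing
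geodesics between points of $V$ stay in $U$, and on $V$ the distance $d$ is
Euclidean up to a factor $1+O(\delta^2)$.

\subsection{Transport between geodesic balls}

\begin{proof}[Proof of Proposition~\ref{prop:balls}]
Let $\tau(t,u)=(t+\delta,u)$, so that $\tau x=y$. Since
$\partial_tg=O(\delta^2)$, the maps $\tau^{\pm1}$ change lengths and volumes in
$U$ by a factor $1+O(\delta^3)$. In particular,
\[
B(y,\delta-C\delta^4)\subseteq\tau B(x,\delta)\subseteq B(y,\delta+C\delta^4).
\]
Together with~\eqref{eq:shell}, this shows that $\tau_*\mu_x$ and $\mu_y$ differ
by $O(\delta^3)$ in total variation. Both are supported in $V$, so
$W(\tau_*\mu_x,\mu_y)=O(\delta^4)$. It therefore suffices to estimate
$W(\mu_x,\tau_*\mu_x)$.

Consider the polynomial
\[
f(t,u)=t\,\bigl(1-\tfrac12q(u)\bigr).
\]
For $p=(t,u)\in B(x,\delta)$, the coordinate segment from $p$ to $\tau p$ gives
\begin{equation}\label{eq:upper}
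d(p,\tau p)\le\int_t^{t+\delta}\sqrt{g_{11}(s,u)}\,\dd s
=\delta\bigl(1-\tfrac12q(u)\bigr)+O(\delta^4)=f(\tau p)-f(p)+O(\delta^4).
\end{equation}
On $U$ we have $g^{-1}=I-(g-I)+O(\delta^4)$, so $g^{11}=1+q+O(\delta^3)$. For
$i\ge2$, both $g^{1i}$ and $\partial_if$ are $O(\delta^2)$. Therefore
\[
|\nabla f|^2=g^{11}\bigl(1-\tfrac12q\bigr)^2+O(\delta^4)=1+O(\delta^3),
\]
and $f$ is $(1+C\delta^3)$-Lipschitz on $V$. Every coupling of $\mu_x$ and
$\tau_*\mu_x$ thus costs at least
$(1+C\delta^3)^{-1}\int(f\circ\tau-f)\,\dd\mu_x$. By~\eqref{eq:upper}, the
coupling given by $\tau$ attains this bound up to $O(\delta^4)$. Hence
\[
W(\mu_x,\tau_*\mu_x)=\int(f\circ\tau-f)\,\dd\mu_x+O(\delta^4)
=\delta-\frac\delta2\int q\,\dd\mu_x+O(\delta^4).
\]
Finally, $\mu_x$ is within $O(\delta^2)$ in total variation of the uniform
measure on the Euclidean ball of radius $\delta$, whose covariance matrix is
$\delta^2I/(N+2)$. As $q=O(\delta^2)$ on $V$, we get
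$\int q\,\dd\mu_x=\delta^2\,\Ric(v,v)/(N+2)+O(\delta^4)$.
\end{proof}

\subsection{Graph balls and geodesic balls}

\begin{proof}[Proof of Proposition~\ref{prop:sampling}]
Write $B=B(z,\delta)$ and $A=B\setminus B(z,\delta-\eta)$. In the dual
formula~\eqref{eq:duality} for $W(\mu_z,m_z)$ we may subtract a constant from
$\phi$ so that $\int\phi\,\dd m_z=0$. Then $|\phi|\le2\delta$ on $B$, and
$\sum_{p\in S_z}\phi(p)=0$, also when $S_z$ is empty. On $\Omega$, the sets
$S_z$ and $\Pc\cap B$ almost surely differ only by Poisson points in $A$ and
possibly by one of $x,y$. So $|\int_B\phi\,\dd\Pc|\le2\delta(\Pc(A)+1)$. Since
$\nu(B)\int\phi\,\dd(\mu_z-m_z)=\int_B\phi\,\dd\nu$, we obtain
\begin{equation}\label{eq:centered}
\nu(B)\,W(m_z,\mu_z)\,\mathbf 1_\Omega\le 2\delta\bigl(\Pc(A)+1\bigr)+D,
\qquad D=\sup_\phi\int_B\phi\,\dd(\nu-\Pc),
\end{equation}
where the supremum is over $1$-Lipschitz $\phi$ with $|\phi|\le2\delta$ on $B$.
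By~\eqref{eq:shell}, $\nu(B)$ is of order $n\delta^N$ and
$\delta\,\E\Pc(A)\le C\eta\,n\delta^N$. Also $\delta\le\lambda\,n\delta^N$,
because $n\lambda\delta^{N-1}\ge n\lambda^N\ge1$. It remains to show that
$\E D\le C\lambda\,n\delta^N$.

Let $h_k=2^{-k}\delta$, and let $K=O(\log n)$ be the last index with
$h_K\ge\lambda$. For $0\le k\le K$, the coordinate grid $h_k\mathbb Z^N$ cuts
$B$ into a family $\mathcal Q_k$ of at most $C(\delta/h_k)^N$ cells, each of
diameter at most $Ch_k$ and $\nu$-measure at most $Cnh_k^N$. Let $\phi_k$ be
equal on each cell of $\mathcal Q_k$ to the infimum of $\phi$ over that cell,
and let $\phi_{-1}=0$. Then $\phi_k-\phi_{k-1}$ is constant on the cells of
$\mathcal Q_k$ and bounded by $Ch_k$, while $|\phi-\phi_K|\le C\lambda$.
Telescoping gives
\[
D\le C\lambda\bigl(\nu(B)+\Pc(B)\bigr)
+C\sum_{k=0}^Kh_k\sum_{Q\in\mathcal Q_k}|\Pc(Q)-\nu(Q)|.
\]
The first term has mean $O(\lambda\,n\delta^N)$. Since
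$\E|\Pc(Q)-\nu(Q)|\le\sqrt{\nu(Q)}$, the mean of the $k$th summand is at most a
constant times
\[
h_k\Bigl(\frac{\delta}{h_k}\Bigr)^N\sqrt{nh_k^N}
=n\delta^N\frac{h_k}{\sqrt{nh_k^N}}
\le n\delta^N\frac{\lambda}{\sqrt{n\lambda^N}}
=n\delta^N\frac{\lambda}{\log n},
\]
where we used $h_k\ge\lambda$ and $N\ge2$. There are $O(\log n)$ summands, which
completes the proof.
\end{proof}

\subsection{Weighted and hop count distances}

\begin{proof}[Proof of Proposition~\ref{prop:paths}]
Distinct nodes with $L\le\eps$ are adjacent, and both bounds hold for them. Now
fix any two points $p,p'\in\M$ with $\eps<L\le4\delta$. Take Fermi coordinates
along the minimizing geodesic between them, so that $p=(0,0)$ and $p'=(L,0)$.
Let $s=C_0\theta$, with a constant $C_0$ chosen below, and put
\[
k=\lceil(1+5s)L/\eps\rceil,\qquad \ell=L/k.
\]
For large $n$ we have $5s\le1$, and so $\eps/3\le\ell\le\eps/(1+5s)$. Also
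$k\le3L/\eps\le n$, because $n\eps^N\to\infty$. Consider the cylinders
\[
Z_j=\bigl\{(t,u):\ |t-j\ell|\le s\ell,\ |u|\le\sqrt s\,\ell\bigr\},
\qquad 0\le j\le k.
\]
A coordinate segment from $Z_{j-1}$ to $Z_j$ has Euclidean length at most
$\ell\sqrt{(1+2s)^2+4s}\le(1+4s)\ell$. By Lemma~\ref{lem:fermi}, and since
$\ell\le4\delta\to0$, its Riemannian length is at most
\[
(1+Cs\ell^2)(1+4s)\ell\le(1+5s)\ell\le\eps.
\]
Call the pair $p,p'$ \emph{blocked} if one of $Z_1,\dots,Z_{k-1}$ contains no
point of $\Pc$. If two nodes are not blocked, then choosing a point of $\Pc$ in
each of these cylinders joins them by a path of $k$ edges, each of length at
most $(1+5s)\ell$. This gives
\[
d_G^w(p,p')\le(1+5s)L,\qquad d_G^*(p,p')\le k\eps\le(1+5s)L+\eps.
\]

It remains to rule out blocked pairs of nodes. By the definition of $\theta$,
\[
\nu(Z_j)\ge c\,n\,s^{(N+1)/2}\eps^N=c\,C_0^{(N+1)/2}\log n\ge5\log n
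\]
once $C_0$ is large enough. A fixed pair of points is thus blocked with
probability at most $kn^{-5}\le n^{-4}$, and adding points to $\Pc$ cannot
increase this probability. By the Mecke formula~\eqref{eq:mecke}, the expected
number of blocked pairs in $\Pc\cup\{x,y\}$ is at most
$(n+2)^2n^{-4}=O(n^{-2})$.
\end{proof}

\end{document}
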